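\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{Rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathsf{CM}}
\newcommand{\fCM}{\mathfrak{CM}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The complex field with its singular moduli]{A direct proof that the complex field with its singular moduli is stable and decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scanlon proved that the complex field, expanded by a predicate for the
$j$-invariants of elliptic curves with complex multiplication, has a stable
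and decidable theory. We give a short proof which assumes no form of the
Andr\'e--Oort conjecture. The necessary computable bound comes from one
determinant estimate over a non-archimedean field, together with the modular
Ax--Lindemann theorem and Tarski's algorithm. We then axiomatize the theory
and classify its models by two cardinals.
\end{abstract}

\maketitle

\section{Introduction}

The decision problem for the field $\CC(t)$ goes back at least to Julia
Robinson~\cite{Rob}. One line of attack, publicized by Pheidas, starts from
the definability in $\CC(t)$ of the set $\CM$ of \emph{singular moduli}, the
$j$-invariants of complex elliptic curves with complex multiplication. If
\[ \fCM := (\CC,+,-,\cdot,0,1,\CM) \]
had an undecidable theory, then so would $\CC(t)$. Scanlon~\cite{Sc} closed
this route by proving that $\operatorname{Th}(\fCM)$ is stable and decidable.

His proof studies the structure induced on $\CM$. Pila's Andr\'e--Oort
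theorem~\cite{Pila} identifies this structure. A corrected form of a theorem
of Zilber~\cite{Zilber} eliminates quantifiers in it (the first version
of~\cite{Sc} does this by hand), and results of Casanovas and
Ziegler~\cite{CZ} lead from it back to $\fCM$. Decidability needs in addition
Binyamini's effective refinement~\cite{Bin} of Pila's theorem. That refinement
rests on an effective Pila--Wilkie theorem for Noetherian
functions~\cite{BinN}, on Duke's equidistribution theorem~\cite{Duke}, and on
multiplicity estimates for vector fields.

In this note we reprove Scanlon's theorem, as Theorem~\ref{thm:main}, in two
steps. First we show that singular moduli satisfying a polynomial equation
must include one of bounded discriminant or two linked by an isogeny of
bounded degree, with a computable bound. This is the Andr\'e--Oort statement
for hypersurfaces, and we prove it rather than quote it. A counterexample
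would have many Galois conjugates in a very small box. In the limit these
become an infinite subset of a non-archimedean polydisc, where a determinant
estimate and the Ax--Lindemann theorem give a contradiction. Only
semialgebraic conditions on the conjugates are used, so Tarski's algorithm
finds the bound, and no estimate for zeros of transcendental functions is
needed. Second, we take these bounds as axioms. In any model, the predicate
can be read off from a suitable transcendence basis, and completeness and
$\omega$-stability follow from the extension of field isomorphisms. No induced
structure and no quantifier elimination for $\fCM$ appear.

Beyond textbook material we quote the classical estimates of Siegel and
Burgess, a lower bound for the distance between singular
moduli~\cite{BFZ}, and the Ax--Lindemann theorem for $j$. The last is a
statement about functions, with no arithmetic content, and it is also used
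in~\cite{Sc}. All four are stated in Section~\ref{sec:background}.

Several ideas are borrowed. Playing Galois conjugates against points of small
height is the strategy of Pila and Zannier~\cite{PZ,Pila}, and the determinant
method is that of Bombieri and Pila~\cite{BP}. Its combination with Noether
normalization is due to Binyamini and Kato~\cite{BK}, following~\cite{BN}, and
our Lemma~\ref{lem:det} is a variant of their argument. Rational points merely
near a transcendental set were counted by Habegger~\cite{Hab}. The valued
field we use is modelled on Abraham Robinson's asymptotic field~\cite{LR}.
Keeping conjugates away from the cusp is a step in~\cite{Bin}, where Duke's
theorem does the work of our weaker Lemma~\ref{lem:cusp}. Building an
ineffective constant into the algorithm is a device from~\cite{Sc}. The
second step is in the spirit of~\cite{Pillay,DG,BV}. What appears to be new
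is the passage from the complex counting problem to a non-archimedean one,
and the resulting proof of computability by compactness.

Section~\ref{sec:background} collects the facts about singular moduli that we
need. Section~\ref{sec:relations} establishes the computable bound.
Section~\ref{sec:stability}, which uses only the final statement of
Section~\ref{sec:relations}, proves stability and decidability.
Section~\ref{sec:questions} raises two questions.

\section{Some background on singular moduli}
\label{sec:background}

The facts in the next two paragraphs may be found in~\cite[\S\S7, 11, 13]{Cox}.

\begin{nota}
Let $\mathfrak h$ be the upper half plane. For $x\in\CM$, let $\tau(x)$ be the
point of the standard fundamental domain with $j(\tau(x))=x$, and let $-D(x)$
be the discriminant of the corresponding quadratic order. The singular moduli
with $D(x)=D$ are the roots of the irreducible class polynomial
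$\Psi_D\in\ZZ[X]$, whose degree is the class number $h(D)$. The number
$\tau(x)\in\QQ(\sqrt{-D})$ is a root of a reduced form of discriminant $-D$,
so its absolute Weil height is at most $\sqrt D$.
\end{nota}

\begin{nota}
Let $\Phi_\ell\in\ZZ[X,Y]$ be the modular polynomial of level $\ell\ge1$; thus
$\Phi_1=X-Y$. It is monic of degree at most $\ell^2$ in $X$, and its zero set
is symmetric. For $y\in\CM$, each root $x$ of $\Phi_\ell(X,y)$ lies in $\CM$
and has $D(x)\le\ell^2D(y)$. For each $\gamma\in\operatorname{GL}_2(\QQ)^+$,
some $\Phi_\ell(j(\tau),j(\gamma\tau))$ vanishes identically. Both $\Psi_D$
and $\Phi_\ell$ can be computed from their indices.
\end{nota}

Distinct singular moduli satisfy $|x-y|\ge800\max\{D(x),D(y)\}^{-4}$, by
\cite[Theorem~1.1]{BFZ}. Factoring $\Phi_\ell(X,y)$, we find that if
$D(x),D(y)\le D$, then
\begin{equation}\label{eq:sep}
\Phi_\ell(x,y)=0\quad\text{or}\quad|\Phi_\ell(x,y)|\ge(\ell^2D)^{-4\ell^2}.
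\end{equation}

For every M\"obius transformation $g$, the function $y=j\circ g$ satisfies,
where it is defined, the Schwarzian equation (see~\cite{FS})
\begin{equation}\label{eq:ode}
y^2(y-1728)^2(2y'y'''-3y''^2)+(y^2-1968y+2654208)\,y'^4=0 .
\end{equation}
Conversely, a formal solution at a point $u\in\CC$ with $y(u)\ne0,1728$ and
$y'(u)\neq0$ is determined by its $2$-jet, and $g$ can be chosen to match this
jet. Such a solution is therefore the Taylor series of some $j\circ g$ with
$g(u)\in\mathfrak h$.

We use the Ax--Lindemann theorem in the following form. It is due to
Pila~\cite[Theorem~1.6]{Pila}; for a proof by differential algebra, without
o-minimality, see~\cite[Theorem~1.1]{CFN}.

\begin{thm}\label{thm:AL}
Let $u$ be a smooth point of an irreducible complex affine variety $Z$. Let
$g_1,\dots,g_m$ be nonconstant rational functions on $Z$, regular at $u$, with
$g_i(u)\in\mathfrak h$. If the germs $j(g_1),\dots,j(g_m)$ at $u$ are
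algebraically dependent over $\CC$, then $g_i=\gamma g_{i'}$ for some
$i\ne i'$ and $\gamma\in\operatorname{GL}_2(\QQ)^+$.
\end{thm}

Finally, we need to know that a singular modulus has many conjugates, and
that few of them are high in the cusp.

\begin{lem}\label{lem:cusp}
We have $h(D)\gg D^{0.49}$, and the proportion of roots $x$ of $\Psi_D$ with
$\im\tau(x)>\log D$ is $O((\log D)^{-1/2})$. The implied constants are
absolute.
\end{lem}

\begin{proof}
Write $D=f^2d$, where $-d$ is the discriminant of $K=\QQ(\sqrt{-D})$. Let
$\chi$ be the character of $K$ and put $L=L(1,\chi)$. The class number formula
for orders gives $h(D)\gg\sqrt D\,L\,\varphi(f)/f$. The first claim follows
from Siegel's bound $L\gg_\varepsilon d^{-\varepsilon}$~\cite{Siegel} and
$f/\varphi(f)\ll\log\log3D$.

Let $R(t)=\sum_{n\ge1}\chi(n)\lfloor t/n\rfloor$ be the number of nonzero
ideals of $\mathcal O_K$ of norm at most $t$. By Burgess~\cite{Burgess}, the
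sum of $\chi$ over an interval of length at most $W$ is
$O_\varepsilon(W^{1/2}d^{3/16+\varepsilon})$, hence $O(W^{1/2}d^{3/14})$. For
$t\ge1$, compare $R(t)$ with $tL=\sum\chi(n)\,t/n$. The terms with
$n\le V:=t^{2/3}d^{1/7}$ contribute at most $V$ to the difference. By partial
summation, a range $W<n\le2W$ contributes $O(tW^{-1/2}d^{3/14})$ to either
series. Summing over $W=V,2V,4V,\dots$ gives
\[ R(t)\le tL+O(t^{2/3}d^{1/7}), \]
which also holds trivially for $0<t<1$.

For a root $x$ of $\Psi_D$, the lattice $\Lambda=\ZZ+\ZZ\tau(x)$ is an
invertible fractional ideal of the order of conductor $f$, so it has index $f$
in $\mathfrak a=\mathcal O_K\Lambda$. Hence $\mathfrak a\cap\QQ=e^{-1}\ZZ$ for
some $e\mid f$, and $\mathfrak b=(e\mathfrak a)^{-1}$ is an integral ideal.
Comparing covolumes gives $\im\tau(x)=\sqrt D/(2e^2N\mathfrak b)$. Given $e$
and $\mathfrak b$, there are at most $e$ possibilities for $\Lambda$: if
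$(1/e,\omega)$ is a basis of $\mathfrak a$, then $\Lambda$ is spanned by $1$
and $(f\omega+r)/e$ for some integer $0\le r<e$. So the number of $x$ in
question is at most
\[
\sum_{e\mid f}e\,R\Bigl(\frac{\sqrt D}{2e^2\log D}\Bigr)
\ll\frac{\sqrt D\,L}{\log D}\sum_{e\mid f}\frac1e+D^{10/21}\sum_{e\mid f}1
\ll\frac{\sqrt D\,L}{\log D}\cdot\frac f{\varphi(f)}+D^{0.48}.
\]
Dividing by $h(D)$ leaves $O\bigl((\log\log3D)^2/\log D+D^{-0.01}\bigr)$.
\end{proof}

We fix, once and for all, admissible rational values of the two constants in
Lemma~\ref{lem:cusp}, and allow our algorithms to use them. Siegel's proof
does not supply these values, but two fixed rational numbers can be part of a
program whether or not we know them.

\section{Algebraic relations among singular moduli}
\label{sec:relations}

\begin{nota}
Let $(k,\|\cdot\|)$ be a complete, algebraically closed, nontrivially valued
non-archimedean field. The Tate algebra $k\langle U\rangle$ consists of the
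power series in $U=(U_1,\dots,U_m)$ whose coefficients tend to $0$, with the
Gauss norm. It is Noetherian and its ideals are closed. For a prime ideal
$\mathfrak p$, Noether normalization provides
$w_1,\dots,w_e\in k\langle U\rangle$ of norm at most $1$ such that
$W_i\mapsto w_i$ makes $k\langle U\rangle/\mathfrak p$ a finite extension of
$k\langle W_1,\dots,W_e\rangle$. By going down, every maximal ideal of
$k\langle U\rangle/\mathfrak p$ then has height $e$.
See~\cite[\S\S5.2, 6.1.2]{BGR}.

For a polynomial $Q$ over $\ZZ$, we write $\sigma(Q)$ for the sum of its
degrees in the separate variables, and $|Q|_1$ for the sum of the absolute
values of its coefficients.
\end{nota}

The next lemma takes the place of the Pila--Wilkie theorem.

\begin{lem}\label{lem:det}
Let $S_0\subseteq k^m$ be an infinite set of points whose coordinates have
norm at most $1/2$. Suppose there is a constant $C$ such that every integer
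polynomial $Q$, evaluated at the coordinates of finitely many points of $S_0$,
gives either $0$ or an element of norm at least $2^{-C\sigma(Q)}$. Then there
are an irreducible algebraic variety $Z\subseteq k^m$ and an infinite set
$S\subseteq S_0$ of smooth points of $Z$ such that every element of
$k\langle U\rangle$ vanishing on $S_0$ vanishes on the formal neighbourhood in
$Z$ of each point of $S$.
\end{lem}

\begin{proof}
Among the infinite subsets of $S_0$, choose one, $S$, whose vanishing ideal
$\mathfrak p\subseteq k\langle U\rangle$ is as large as possible. An element
outside $\mathfrak p$ has only finitely many zeros in $S$, so $\mathfrak p$ is
prime. Let $Z$ be the irreducible variety defined by $\mathfrak p\cap k[U]$,
and let $r=\dim Z$. Only finitely many points of $S$ are singular on $Z$. We
discard them, which does not change $\mathfrak p$.

Take a Noether normalization $w_1,\dots,w_e$ of
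$A=k\langle U\rangle/\mathfrak p$. Here $e\ge1$, as $S$ is infinite. After
subtracting constant terms we have $w_i(0)=0$, so that $\|w_i(u)\|\le1/2$ for
$u\in S$. Choose $v_1,\dots,v_b\in k\langle U\rangle$ of norm at most $1$
generating $A$ over $k\langle W\rangle$. By the open mapping theorem for
$k\langle W\rangle^b\to A$, there is a constant $\kappa$ such that every
monomial in $U$ agrees on $S$ with a convergent linear combination of the
functions $v_iw^\beta$ whose coefficients have norm at most $\kappa$.

We claim that $r\le e$. Pick $r$ coordinates that are algebraically
independent on $Z$. The $\nu=M^r$ monomials in them with all exponents less
than $M$ are linearly independent on $S$. So their values at some $\nu$ points
of $S$ have a nonzero determinant $\Delta$, and by hypothesis
\[ \log_2\|\Delta\|\ge-CrM\nu . \]
Now expand each monomial in the $v_iw^\beta$, and expand $\Delta$ by
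multilinearity. A nonzero term involves $\nu$ distinct pairs $(i,\beta)$. Put
$t=\lfloor(\nu/2b)^{1/e}\rfloor$. At most $bt^e\le\nu/2$ pairs have
$|\beta|<t$, so the ultrametric inequality gives
\[ \log_2\|\Delta\|\le\nu\log_2\kappa-\nu t/2 . \]
Thus $t=O(M)$ as $M\to\infty$. Since $t$ grows like $M^{r/e}$, the claim
follows.

For $u\in S$, the rings $k[U]$ and $k\langle U\rangle$ have the same
completion $k[[U-u]]$ at $u$. Hence the completed local ring
$\widehat{\mathcal O}_{Z,u}$, a domain of dimension $r$, surjects onto the
completion of $A$ at $u$, which has dimension $e\ge r$. This surjection must be
an isomorphism, so $\mathfrak p$ maps to zero in $\widehat{\mathcal O}_{Z,u}$.
\end{proof}

We now apply the lemma to singular moduli lying in a small box.

\begin{prop}\label{prop:box}
From $m,\delta,c\in\mathbb N$ with $m,c\geq 1$, one can compute an integer $N$
for which the following configuration does not exist: an integer $H\ge N$ and
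points $x_0,\dots,x_N\in\CM^m$ such that, writing $\tau_{s,i}=\tau(x_{s,i})$,
\begin{enumerate}
\item[(a)] for each $i$, the numbers $x_{0,i},\dots,x_{N,i}$ are distinct
roots of one $\Psi_{D_i}$ with $D_i\le H^c$;
\item[(b)] $\im\tau_{s,i}\le c\log H$ and $|\tau_{s,i}-\tau_{0,i}|\le H^{-2}$
for all $s,i$;
\item[(c)] $\Phi_\ell(x_{s,i},x_{s,i'})\ne0$ for all $s$, all $i\ne i'$ and
all $\ell\le N$;
\item[(d)] some nonzero $F\in\CC[X_1,\dots,X_m]$ of degree at most $\delta$
vanishes at every $x_s$.
\end{enumerate}
\end{prop}

\begin{proof}
Given such a configuration with $N\ge2$, rescale $F$ so that its largest
coefficient has modulus $1$, and put
\[
u_{s,i}=H(\tau_{s,i}-\tau_{0,i}),\qquad
J_i(U_i)=j(\tau_{0,i}+U_i/H)=\sum_{r\ge0}a_{i,r}U_i^r .
\]
For an integer $C$ computable from $m$ and $c$, the following conditions hold
for all $s,t,\ell,\nu\le N$, all $r\ge0$ and all $i,i'$.
\begin{enumerate}
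\item[(i)] $H\ge\nu$ and $|u_{s,i}|\le1/H$. The largest coefficient of $F$ has
modulus $1$, and $F(x_s)=0$.
\item[(ii)] The series $J_i$ satisfies~\eqref{eq:ode} coefficient by
coefficient, and
\[
|a_{i,r}|\le H^C(2/H)^r,\qquad
\Bigl|x_{s,i}-\sum_{p<r}a_{i,p}u_{s,i}^p\Bigr|\le H^{C-r}.
\]
\item[(iii)] For each integer polynomial $Q$ in the $u_{s,i}$, either $Q(u)=0$
or $|Q(u)|\ge|Q|_1^{-2^m}H^{-C\sigma(Q)}$.
\item[(iv)] $|x_{s,i}-x_{t,i}|\ge H^{-C}$ if $s\ne t$, and
$|\Phi_\ell(x_{s,i},x_{s,i'})|\ge(\ell H)^{-C\ell^2}$ if $i\ne i'$.
\end{enumerate}
Indeed, the $q$-expansion gives $|j|=O(H^{2\pi c})$ on the disc of radius
$1/2$ about $\tau_{0,i}$, with a computable constant, so the inequalities in
(ii) are Cauchy's estimates. The $u_{s,i}$ have height at most $H^{c+2}$ and
lie in one number field of degree at most $2^m$, so (iii) is Liouville's
inequality~\cite[Proposition~3.14]{Wald}. Condition (iv) follows
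from~\eqref{eq:sep}.

Now regard $H$ as a real unknown, and the $x_{s,i}$, $u_{s,i}$, $a_{i,r}$ and
the coefficients of $F$ as complex unknowns. Let $\Sigma$ be the list of all
the conditions (i)--(iv), with no upper bound on $s,t,\ell,\nu$. This list can
be enumerated effectively, and each entry is a semialgebraic condition over
$\QQ$ on the real and imaginary parts of finitely many unknowns. It suffices
to show that some finite part of $\Sigma$ has no solution. For then Tarski's
algorithm~\cite{Tarski}, applied to longer and longer initial segments, finds
such a part, and any $N\ge2$ exceeding the indices that occur in it will do.

Suppose instead that every finite part has a solution. By compactness,
$\Sigma$ has a solution in $\mathbf R(\sqrt{-1})$ for some real closed field
$\mathbf R$. Let $\mathcal O$ be the valuation ring of those $z$ with
$|z|\le H^p$ for some $p\in\ZZ$, and for $z\in\mathcal O$ set
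\[ \|z\|=\inf\{2^p:p\in\QQ,\ |z|\le H^p\}. \]
Because $H$ exceeds every integer, this induces a non-archimedean absolute
value on the residue field of $\mathcal O$. It is trivial on $\QQ$, and
$\|H\|=2$. Let $k$ be the completed algebraic closure of the residue field.
All the unknowns lie in $\mathcal O$, and we keep the same names for their
images in $k$.

By (i), we have $\|u_{s,i}\|\le1/2$, $F\ne0$ and $F(x_s)=0$. By (ii), $J_i$
lies in $k\langle U_i\rangle$, satisfies~\eqref{eq:ode}, and has
$J_i(u_{s,i})=x_{s,i}$. By (iv), for each $i$ the $x_{s,i}$ remain distinct in
$k$, and hence so do the $u_{s,i}$. By (iii), Lemma~\ref{lem:det} applies to
$S_0=\{u_s:s\in\mathbb N\}$. Let $Z$ and $S$ be as in that lemma.

Each $U_i$ is nonconstant on $Z$. Each $J_i$ is nonconstant too, so the
nonzero one-variable series $J_i(J_i-1728)J_i'$ has finitely many zeros in the
unit disc. Choose $u_s\in S$ at which none of these $m$ series vanishes. The
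function $F(J_1,\dots,J_m)$ vanishes on $S_0$, and therefore on the formal
neighbourhood of $u_s$ in $Z$.

This last identity involves only $Z$, $u_s$, $F$ and the Taylor series of the
$J_i$ at $u_{s,i}$. These are defined over a countable algebraically closed
subfield of $k$, which we embed in $\CC$. As noted after~\eqref{eq:ode}, the
Taylor series of $J_i$ then becomes that of $j\circ g_i$ for a M\"obius
transformation $g_i$ with $g_i(u_{s,i})\in\mathfrak h$. Theorem~\ref{thm:AL},
applied to the functions $g_i(U_i)$ on $Z$, shows that
$\Phi_\ell(x_{s,i},x_{s,i'})=0$ in $k$ for some $\ell$ and some $i\ne i'$.
This contradicts (iv).
\end{proof}

The pigeonhole principle now gives the bound we want. Call $x\in\CM^n$
\emph{$B$-generic} if $D(x_i)>B$ for all $i$, and $\Phi_\ell(x_i,x_{i'})\ne0$
for all $i\ne i'$ and $\ell\le B$. This property passes to subtuples and to
Galois conjugates.

\begin{prop}\label{prop:AO}
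There is a computable function $B(n,\delta)$ such that no nonzero
$F\in\ZZ[X_1,\dots,X_n]$ of degree at most $\delta$ vanishes at a
$B(n,\delta)$-generic point of $\CM^n$.
\end{prop}

\begin{proof}
We use recursion on $n$, the case $n=0$ being trivial. Compute an $N\ge1$ that
works in Proposition~\ref{prop:box} for $\delta$, for $c=10n$ and for every
$m\le n$. Let $B$ be at least $N$ and at least $B(n',\delta)$ for all $n'<n$.
Suppose that $F$ vanishes at a $B$-generic point $x$, and put
$D=\max_iD(x_i)$ and $H=\lceil D^{1/(10n)}\rceil$.

The Galois orbit of $x$ has at least $h(D)\gg D^{0.49}$ elements, and its
$i$th projection maps it onto the roots of $\Psi_{D(x_i)}$ with fibres of
equal size. By Lemma~\ref{lem:cusp}, if $B$ is large, then at least half of
the conjugates $y$ have $\im\tau(y_i)\le\log D$ for every $i$. The
corresponding tuples $(\tau(y_i))_i$ lie in a region covered by
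\[ O_n\bigl((H^4\log D)^n\bigr)=O_n\bigl(D^{0.4}(\log D)^n\bigr) \]
products of squares of diameter $H^{-2}$. So if $B$ is large, then $H\ge N$
and one of these boxes contains the tuples of $(N+1)^{2^n}$ such conjugates.
How large $B$ must be is computable from $n$, $N$ and the two constants fixed
after Lemma~\ref{lem:cusp}. We define $B(n,\delta)$ accordingly.

Among any $M^2$ points there are $M$ whose first coordinates are either all
equal or all distinct. Applying this to each coordinate in turn, we obtain
$N+1$ conjugates in the box on which every coordinate is constant or
injective. The set $I$ of injective coordinates is nonempty. Viewed as a
polynomial in $(X_i)_{i\in I}$, the polynomial $F$ has a nonzero coefficient,
which is an integer polynomial in fewer than $n$ variables. By induction, this
coefficient does not vanish at the constant coordinates. Substituting them
into $F$ therefore leaves a nonzero polynomial, and the $I$-coordinates of our
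$N+1$ conjugates form a configuration excluded by Proposition~\ref{prop:box}.
\end{proof}

\section{Stability and decidability of \texorpdfstring{$\fCM$}{CM}}
\label{sec:stability}

\begin{nota}
In the language of rings with a unary predicate $P$, let $T$ be the theory
given by the following axiom schemes.
\begin{enumerate}
\item[(T1)] The universe is an algebraically closed field of characteristic
zero.
\item[(T2)] Every root of $\Psi_D$ lies in $P$. If $y\in P$, then every root
of $\Phi_\ell(X,y)$ lies in $P$.
\item[(T3)] For nonzero $F\in\ZZ[X_1,\dots,X_n]$ and $B=B(n,\deg F)$: if
$x\in P^n$ and $F(x)=0$, then $\Psi_D(x_i)=0$ for some $i$ and $D\le B$, or
$\Phi_\ell(x_i,x_{i'})=0$ for some $i\ne i'$ and $\ell\le B$.
\item[(T4)] For a finite set of integer polynomials $G(Y,\bar X,\bar Z)$: for
every $\bar z$ there is a $y$ such that, for all $\bar x$ from $P$, each
polynomial $G(Y,\bar x,\bar z)$ either is identically zero or does not vanish
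at $y$.
\end{enumerate}
\end{nota}

These axioms can be listed effectively, and they hold in $\fCM$. For (T3) this
is Proposition~\ref{prop:AO}, and (T4) holds because $\QQ(\CM,\bar z)$ is
countable.

\begin{lem}\label{lem:basis}
Every model $(K,P)$ of $T$ has a transcendence basis $E_1\sqcup E_2$ over
$\QQ$ such that $P$ is exactly the set of roots of the polynomials $\Psi_D(X)$
and $\Phi_\ell(X,b)$, for all $D$, all $\ell$ and all $b\in E_1$.
\end{lem}

\begin{proof}
Let $E_1$ be a maximal subset of $P$ which contains no root of any $\Psi_D$,
and no two distinct elements $b,b'$ with $\Phi_\ell(b,b')=0$ for some $\ell$.
Maximality and (T2) give the description of $P$. By (T3), $E_1$ is
algebraically independent, so it extends to a transcendence basis.
\end{proof}

Call such a basis \emph{adapted}. Note that $|E_1|$ is the transcendence
degree of $\QQ(P)$ over $\QQ$, and $|E_2|$ is that of $K$ over $\QQ(P)$. By
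the lemma, a field isomorphism between two models preserves $P$ as soon as it
maps the first part of an adapted basis onto the first part of an adapted
basis. In particular, the two cardinals $|E_1|$ and $|E_2|$ determine a model
up to isomorphism.

\begin{prop}\label{prop:complete}
The theory $T$ is complete.
\end{prop}

\begin{proof}
Let $(K,P)$ be a model. In new constants $b_1,b_2,\dots$ and $c_1,c_2,\dots$,
write down the sentences saying that the $b_n$ lie in $P$ and are
algebraically independent over $\QQ$, and that each $c_n$ is transcendental
over $\QQ(P,c_1,\dots,c_{n-1})$. Any finitely many of them can be satisfied in
$(K,P)$. For the $b_n$ this holds because $P$ is infinite, and the $c_n$ can
be chosen one after another by (T4). By compactness and
L\"owenheim--Skolem, $(K,P)$ is elementarily equivalent to a countable model
with $|E_1|=|E_2|=\aleph_0$. There is only one such model up to isomorphism.
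\end{proof}

\begin{thm}\label{thm:main}
The theory of $\fCM$ is decidable and $\omega$-stable. In particular, it is
stable.
\end{thm}

\begin{proof}
The theory $T$ is complete, effectively axiomatized and true in $\fCM$. Hence
it axiomatizes $\operatorname{Th}(\fCM)$, and this theory is decidable.

Let $A$ be a countable subset of a model $(K,P)$. We may assume that $K$
realizes every $1$-type over $A$. Take an adapted basis $E_1\sqcup E_2$ and a
countable subset $E$ of it such that $A$ lies in the algebraic closure $K_0$
of $\QQ(E)$. A permutation of the basis that preserves $E_1$ and fixes $E$
pointwise extends to a field automorphism of $K$ over $K_0$, and this
automorphism preserves $P$.

Form a countable set $E'$ by adding to $E$ infinitely many elements from each
of $E_1\smallsetminus E$ and $E_2\smallsetminus E$, or all of them if there
are only finitely many. Every element of $K$ is algebraic over finitely many
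basis elements, so one of the automorphisms above moves it into the algebraic
closure of $\QQ(E')$. That field is countable. Hence there are only countably
many $1$-types over $A$.
\end{proof}

\begin{Rk}
Proposition~\ref{prop:AO} also follows from~\cite[Theorem~1]{Bin}. That
theorem bounds the degree of each maximal special subvariety of $\{F=0\}$ and
the discriminants of its constant coordinates. Being proper, such a subvariety
either has a constant coordinate or projects onto a curve $\Phi_\ell=0$, in
which case $\ell$ is at most its degree. So for a reader who grants
Binyamini's theorem, as is done in~\cite{Sc}, the present section is by itself
a complete proof of Theorem~\ref{thm:main}.
\end{Rk}

\section{Questions on effectivity and on isogeny classes}
\label{sec:questions}

Like the algorithm in~\cite{Sc}, ours is shown to exist but is not exhibited.
The only data missing from it are the two constants of Lemma~\ref{lem:cusp}.
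The proof of Proposition~\ref{prop:AO} would go through with any fixed
positive exponent in place of $0.49$, after adjusting $H$ and $c$. It also
relies, however, on the estimate near the cusp.

\begin{question}
Can Proposition~\ref{prop:AO} be proved along these lines from a bound
$h(D)\gg D^\eta$ alone, for some $\eta>0$, without controlling the conjugates
near the cusp?
\end{question}

Scanlon also proves that the complex field with a predicate for a single
isogeny class is stable, and he identifies the effective statement that its
decidability would require~\cite[Section~5]{Sc}. The points $\tau$ above such
a class need not be algebraic, so condition (iii) in the proof of
Proposition~\ref{prop:box} would have to be imposed on the matrices of the
isogenies instead.

\begin{question}
Does the method of Section~\ref{sec:relations} yield a computable bound for
the algebraic relations on the isogeny class of an elliptic curve over
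$\QQ^{\operatorname{alg}}$ without complex multiplication?
\end{question}

\begin{thebibliography}{99}

\bibitem{BV} A. Berenstein and E. Vassiliev, \emph{Geometric structures with a
dense independent subset}, Selecta Math. (N.S.) 22 (2016), 191--225.

\bibitem{BFZ} Yu. Bilu, B. Faye and H. Zhu, \emph{Separating singular moduli
and the primitive element problem}, Q. J. Math. 71 (2020), 1253--1280.

\bibitem{BinN} G. Binyamini, \emph{Density of algebraic points on Noetherian
varieties}, Geom. Funct. Anal. 29 (2019), 72--118.

\bibitem{Bin} G. Binyamini, \emph{Some effective estimates for Andr\'e--Oort
in $Y(1)^n$}, with an appendix by E. Kowalski, J. Reine Angew. Math. 767
(2020), 17--35.

\bibitem{BK} G. Binyamini and F. Kato, \emph{Rational points of rigid analytic
sets: a Pila--Wilkie type theorem}, arXiv:2203.10530.

\bibitem{BN} G. Binyamini and D. Novikov, \emph{The Pila--Wilkie theorem for
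subanalytic families: a complex analytic approach}, Compos. Math. 153 (2017),
2171--2194.

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on
arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean
analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem{Burgess} D. A. Burgess, \emph{On character sums and $L$-series. II},
Proc. London Math. Soc. (3) 13 (1963), 524--536.

\bibitem{CFN} G. Casale, J. Freitag and J. Nagloo,
\emph{Ax--Lindemann--Weierstrass with derivatives and the genus $0$ Fuchsian
groups}, Ann. of Math. (2) 192 (2020), 721--765.

\bibitem{CZ} E. Casanovas and M. Ziegler, \emph{Stable theories with a new
predicate}, J. Symbolic Logic 66 (2001), 1127--1140.

\bibitem{Cox} D. A. Cox, \emph{Primes of the form $x^2+ny^2$}, second ed.,
Wiley, 2013.

\bibitem{DG} L. van den Dries and A. G\"unayd\i n, \emph{The fields of real
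and complex numbers with a small multiplicative group}, Proc. London Math.
Soc. (3) 93 (2006), 43--81.

\bibitem{Duke} W. Duke, \emph{Hyperbolic distribution problems and
half-integral weight Maass forms}, Invent. Math. 92 (1988), 73--90.

\bibitem{FS} J. Freitag and T. Scanlon, \emph{Strong minimality and the
$j$-function}, J. Eur. Math. Soc. 20 (2018), 119--136.

\bibitem{Hab} P. Habegger, \emph{Diophantine approximations on definable
sets}, Selecta Math. (N.S.) 24 (2018), 1633--1675.

\bibitem{LR} A. H. Lightstone and A. Robinson, \emph{Nonarchimedean fields and
asymptotic expansions}, North-Holland, 1975.

\bibitem{Pila} J. Pila, \emph{O-minimality and the Andr\'e--Oort conjecture
for $\CC^n$}, Ann. of Math. (2) 173 (2011), 1779--1840.

\bibitem{PZ} J. Pila and U. Zannier, \emph{Rational points in periodic
analytic sets and the Manin--Mumford conjecture}, Rend. Lincei Mat. Appl. 19
(2008), 149--162.

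\bibitem{Pillay} A. Pillay, \emph{The model-theoretic content of Lang's
conjecture}, in Model theory and algebraic geometry, Lecture Notes in Math.
1696, Springer, 1998, 101--106.

\bibitem{Rob} J. Robinson, \emph{The decision problem for fields}, in Theory
of Models (Berkeley, 1963), North-Holland, 1965, 299--311.

\bibitem{Sc} T. Scanlon, \emph{Decidability of some complicated structures
definable in $\CC(t)$}, arXiv:2508.17485.

\bibitem{Siegel} C. L. Siegel, \emph{\"Uber die Classenzahl quadratischer
Zahlk\"orper}, Acta Arith. 1 (1935), 83--86.

\bibitem{Tarski} A. Tarski, \emph{A decision method for elementary algebra and
geometry}, second ed., University of California Press, 1951.

\bibitem{Wald} M. Waldschmidt, \emph{Diophantine approximation on linear
algebraic groups}, Grundlehren Math. Wiss. 326, Springer, 2000.

\bibitem{Zilber} B. Zilber, \emph{Model theory of special subvarieties and
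Schanuel-type conjectures}, Ann. Pure Appl. Logic 167 (2016), 1000--1028.

\end{thebibliography}

\end{document}
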